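\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=30mm]{geometry}
\usepackage[shortlabels]{enumitem}
\setlist{topsep=0.5ex,itemsep=0ex,parsep=0.4ex}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\newtheorem{claim}{Claim}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\utw}{utw}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\ctd}{\overline{td}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Cl}[1]{C\langle #1\rangle}
\newcommand{\Wk}[1]{W\langle #1\rangle}
\newcommand{\Fl}[1]{F\langle #1\rangle}

\begin{document}

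\noindent{\Large\bfseries Underlying Treewidth of Graph Classes\\ with an Excluded Minor or Topological Minor}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent\emph{Abstract.} A class of graphs has \emph{underlying treewidth} at most $k$ if each of its members $G$ has a vertex-partition whose quotient has treewidth at most $k$ and whose parts have size bounded in terms of the treewidth of $G$. We prove that excluding a minor of connected treedepth $h$ forces underlying treewidth at most $2h-3$, with parts of size linear in the treewidth of $G$. The previous bound was exponential in $h$. For an excluded topological minor we prove the bound $2h-1$. The first bound is attained for every $h\geq2$, and the second for every $h\geq5$. This answers two questions of Dujmovi\'c, Hickingbotham, Hodor, Joret, La, Micek, Morin, Rambaud and Wood.

\bigskip
\hrule

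\section{Introduction}

This paper is about describing the graphs in a minor-closed class as blow-ups of graphs of much smaller treewidth. Such descriptions belong to graph product structure theory; see \cite{Campbell,ISW,Revisited}. All graphs here are finite and simple.

A \emph{tree-decomposition} of a graph $G$ assigns a subset of $V(G)$, called a \emph{bag}, to each node of a tree, so that both ends of each edge share a bag, and the nodes whose bags contain any given vertex form a non-empty subtree. The \emph{treewidth} $\tw(G)$ is one less than the minimum, over all tree-decompositions of $G$, of the size of a largest bag.

A \emph{partition} $\PP$ of $G$ is a partition of $V(G)$, and its \emph{width} is the size of a largest part. The \emph{quotient} $G/\PP$ has the parts as its vertices, two being adjacent when an edge of $G$ joins them. So $G$ is contained in the strong product $H\boxtimes K_c$ exactly when $G$ has a partition of width at most $c$ whose quotient is contained in $H$. Campbell et al.~\cite{Campbell} defined the \emph{underlying treewidth} $\utw(\GG)$ of a class $\GG$ to be the least $k$ for which there is a function $f$ such that every $G\in\GG$ has a partition $\PP$ of width at most $f(\tw(G))$ with $\tw(G/\PP)\leq k$.

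The basic obstruction is familiar from clustered colouring. The \emph{depth} of a rooted tree is the number of vertices on a longest path starting at the root. Its \emph{closure} is the graph in which each vertex is joined to all of its ancestors. Let $\Cl{h,d}$ denote the closure of the complete $d$-ary tree of depth $h$. If $d$ is large in terms of $h$ and $c$, then for every partition of $\Cl{h,d}$ of width at most $c$, one can descend greedily from the root through $h$ different parts. The quotient then contains $K_h$, and so has treewidth at least $h-1$.

The \emph{connected treedepth} $\ctd(X)$ of a graph $X$ is the least $h$ such that $X$ is a subgraph of $\Cl{h,d}$ for some $d$. It equals the usual treedepth $\td(X)$ when $X$ is connected, and always lies between $\td(X)$ and $\td(X)+1$. Let $\MM_X$ be the class of graphs with no $X$ minor. Connected treedepth does not increase under taking minors, so the example gives
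$$\utw(\MM_X)\geq\ctd(X)-2.$$
Our main result is an upper bound about twice as large.

\begin{thm}\label{Minor}
For every graph $X$ with $\ctd(X)=h\geq2$ there exists $c$ such that every $X$-minor-free graph $G$ has a partition $\PP$ of width at most $c\,(\tw(G)+1)$ with
$$\tw(G/\PP)\leq 2h-3.$$
\end{thm}

Our second result treats the larger class $\TT_X$ of graphs that contain no subdivision of $X$.

\begin{thm}\label{Topological}
For every graph $X$ with $\ctd(X)=h\geq2$ there exists $c$ such that every graph $G\in\TT_X$ has a partition $\PP$ of width at most $c\,(\tw(G)+1)^{h+1}$ with
$$\tw(G/\PP)\leq 2h-1.$$
\end{thm}

Theorem~\ref{Topological} has the shorter proof, which is given in Section~\ref{SecTop}. Theorem~\ref{Minor} is proved in Section~\ref{SecMinor}. We next describe the questions that they settle.

Campbell et al.~\cite{Campbell} showed that $\utw(\MM_{K_t})=t-2$, that $\utw(\MM_{K_{s,t}})=s$ for $t\geq\max\{s,3\}$, and that $\utw(\TT_{K_t})=t$ for $t\geq5$. Illingworth, Scott and Wood~\cite{ISW} obtained the first two upper bounds with width linear in $\tw(G)$. Dujmovi\'c et al.~\cite{Revisited} then discovered that, for a general excluded minor, the relevant parameter is treedepth.

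\begin{thm}[\cite{Revisited}]\label{Previous}
For every graph $X$ there exists $c$ such that every $X$-minor-free graph $G$ has a partition $\PP$ of width at most $c\,(\tw(G)+1)$ with
$$\tw(G/\PP)\leq 2^{\td(X)+1}-4.$$
\end{thm}

To our knowledge this bound has not been improved. Its authors raised the following two questions.

\begin{ques}[\cite{Revisited}]\label{Q1}
Is $\utw(\MM_X)$ bounded by a polynomial in $\td(X)$?
\end{ques}

\begin{ques}[\cite{Revisited}]\label{Q2}
Is $\utw(\TT_X)$ bounded by a function of $\td(X)$?
\end{ques}

Theorems~\ref{Minor} and~\ref{Topological} answer both questions with linear functions. Our third result, proved in Section~\ref{SecLower}, says that these functions are exactly right.

\begin{thm}\label{Lower}
Let $X:=\Cl{h,3}$. Then $\utw(\MM_X)=2h-3$ for all $h\geq2$, and $\utw(\TT_X)=2h-1$ for all $h\geq5$.
\end{thm}

The idea behind the upper bounds is taken from the work of Norin, Scott and Wood~\cite{NSW} on clustered colouring of graphs of bounded treedepth. They classify the subtrees below a vertex by their \emph{profile}, the set of small rooted patterns that they contain. Rare profiles are absorbed into groups of bounded size. Copies of a frequent pattern are \emph{spliced} along their common roots, which creates one more level of a tree closure. In a graph of bounded treewidth there need not be any siblings to compare. However, a pattern without many disjoint copies can be destroyed by deleting a few bags, and any pattern that survives can then be spliced. This is enough for Theorem~\ref{Topological}. For Theorem~\ref{Minor} we carry out the splicing within the inductive scheme of \cite{Revisited}, using as patterns the weak closures of \cite{NSSW,NSW}.

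When $X$ is planar, Theorem~\ref{Minor} gives the following form of the Grid-Minor Theorem.

\begin{cor}
For every planar graph $X$ with $\ctd(X)\geq2$ there exists $c$ such that every $X$-minor-free graph is contained in $H\boxtimes K_c$ for some graph $H$ with $\tw(H)\leq2\ctd(X)-3$.
\end{cor}

\begin{proof}
Robertson and Seymour~\cite{GM5} proved that $\MM_X$ has bounded treewidth. Now apply Theorem~\ref{Minor}.
\end{proof}

\section{Topological Minors}\label{SecTop}

For a subgraph or vertex set $D$ of a graph $G$, let $N_G(D)$, or simply $N(D)$, be the set of vertices outside $D$ with a neighbour in $D$. Connected graphs are non-empty, and `disjoint' means vertex-disjoint. Both upper bounds use the following standard fact.

\begin{lem}[\cite{GM5}]\label{Helly}
Fix a tree-decomposition of a graph $G$, a family of connected subgraphs of $G$, and $n\in\N$. Either the family has $n$ pairwise disjoint members, or some union of at most $n-1$ bags meets every member.
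\end{lem}

If $X\subseteq\Cl{h,d}$, then a subdivision of $\Cl{h,d}$ contains a subdivision of $X$. So the next lemma implies Theorem~\ref{Topological}.

\begin{lem}\label{TopLemma}
For all $h,d\in\N$ there exists $c$ such that for all $w\in\N$, every graph $G$ with $\tw(G)<w$ that contains no subdivision of $\Cl{h,d}$ has a partition $\PP$ of width at most $cw^{h+1}$ with $\tw(G/\PP)\leq2h-1$.
\end{lem}

\begin{proof}
We may assume that $G$ is connected. Fix a tree-decomposition of $G$, indexed by a tree $T$, with bags of size at most $w$.

For $0\leq i\leq h$, let $J_i$ be obtained from $\Cl{h-i,d}$ by adding $i$ pairwise non-adjacent vertices, each adjacent to every vertex of $\Cl{h-i,d}$. Here $\Cl{0,d}$ is the empty graph. Let $Z\subseteq V(G)$ with $|Z|\leq h$. A connected subgraph $D$ of $G-Z$ \emph{supports} $Z$ if $Z\subseteq N(D)$, and $G[V(D)\cup Z]$ contains a subdivision of $J_{|Z|}$ in which $Z$ is the set of added vertices. In this case every connected subgraph of $G-Z$ containing $D$ also supports $Z$. By assumption, no subgraph supports $\emptyset$. The collection of sets supported by $D$ serves as its profile. The first claim is the splicing step.

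\begin{claim}\label{Splice}
Let $z\in Z$, and suppose that $d+h$ pairwise disjoint subgraphs support $Z$. Then the subgraph induced by their union and $z$ supports $Z\setminus\{z\}$.
\end{claim}

\begin{proof}
This subgraph is connected and has a neighbour of each vertex in $Z\setminus\{z\}$. Take the subdivisions of $J_{|Z|}$ given by $d$ of the subgraphs. Their union is a subdivision of $J_{|Z|-1}$, with $z$ as the root of $\Cl{h-|Z|+1,d}$, except that the paths from $z$ to $Z\setminus\{z\}$ are missing. Route each missing path through a different one of the other $h$ subgraphs.
\end{proof}

The second claim collects everything rare into one bounded set.

\begin{claim}\label{Group}
There exists $c=c(h,d)$ with the following property. For every connected induced subgraph $D$ of $G$ with $|N(D)|\leq2w$, there is a non-empty set $Y\subseteq V(D)$ of size at most $cw^{h+1}$ such that for each component $D'$ of $D-Y$:
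\begin{enumerate}[(A)]
\item $|N(D')|\leq2w$, and
\item every subset of $N(D)$ supported by $D'$ is supported by $d+h$ pairwise disjoint subgraphs of $D$.
\end{enumerate}
\end{claim}

\begin{proof}
Call a set $Z\subseteq N(D)$ with $|Z|\leq h$ \emph{rare} if it is not supported by $d+h$ pairwise disjoint subgraphs of $D$. For each rare $Z$, use Lemma~\ref{Helly} to mark fewer than $d+h$ nodes of $T$ whose bags together meet every subgraph of $D$ that supports $Z$. For each vertex in $N(D)$, and for one vertex of $D$, mark a node whose bag contains it. At most $(d+h)(2w+1)^h+2w+1$ nodes are now marked. Finally, mark each node of degree at least 3 in the smallest subtree containing the marked nodes. This at most doubles their number, and afterwards each component of the unmarked part of $T$ has at most two marked neighbours.

Let $Y$ be the set of vertices of $D$ that lie in marked bags. Then $Y$ is non-empty and has the required size. Let $D'$ be a component of $D-Y$. Since $D'$ avoids the marked bags, it supports no rare set, which gives (B). The nodes whose bags meet $D'$ lie in a single unmarked component $T'$. Each vertex of $N(D')$ is in a bag of $T'$. It is also in a marked bag, since $N(D')\subseteq N(D)\cup Y$. Hence it is in the bag of a marked neighbour of $T'$, which gives (A).
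\end{proof}

\subsubsection*{Building the Partition}

Apply Claim~\ref{Group} to $D=G$, then to each component of $D-Y$, and so on, until no vertices remain. Write $Y_D$ for the set chosen in $D$. These sets form a partition $\PP$ of width at most $cw^{h+1}$.

The subgraphs $D$ that arise form a rooted tree under inclusion. Give $D$ the bag consisting of $Y_D$ and all parts that meet $N(D)$. If two parts are adjacent, then they are $Y_D$ and $Y_{D'}$ for some descendant $D'$ of $D$, and both are in the bag of $D'$. If $D'$ is a child of $D$, then $N(D')\subseteq N(D)\cup Y_D$, so every part in the bag of $D'$ other than $Y_{D'}$ is in the bag of $D$. Thus we have a tree-decomposition of $G/\PP$. It suffices to show that each $N(D)$ meets at most $2h-1$ parts.

\subsubsection*{Building the Subdivision}

Suppose not. Then there is a path $G=D_0,D_1,\dots,D_n$ in the rooted tree such that $N(D_n)$ meets $Y_{D_i}$ for at least $2h$ indices $i<n$. Taking every other index, starting from the smallest, gives $i_1<\dots<i_h\leq n-2$ with consecutive terms differing by at least 2. Choose $z_j\in Y_{D_{i_j}}\cap N(D_n)$, and let $Z_j:=\{z_1,\dots,z_j\}$. Note that $Z_j\subseteq N(D_i)$ whenever $i_j<i\leq n$.

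Since $J_h$ has no edges, $D_{i_h+2}$ supports $Z_h$. Suppose that $D_{i_j+2}$ supports $Z_j$, for some $j\geq1$. By (B), there are $d+h$ pairwise disjoint subgraphs of $D_{i_j+1}$ that support $Z_j$. These subgraphs and $z_j$ all lie in $D_{i_j}$, so $D_{i_j}$ supports $Z_{j-1}$ by Claim~\ref{Splice}. If $j\geq2$, then $D_{i_{j-1}+2}$ contains $D_{i_j}$, so it too supports $Z_{j-1}$. By induction, $D_{i_1}$ supports $Z_0=\emptyset$, which is a contradiction.
\end{proof}

\section{Minors}\label{SecMinor}

The width in Lemma~\ref{TopLemma} is not linear because the number of sets $Z$ grows with $w$. To prove Theorem~\ref{Minor}, we contract the part of the graph already dealt with into a bounded number of roots.

A \emph{model} of a graph $F$ in $G$ is a family $(M_v:v\in V(F))$ of pairwise disjoint vertex sets, called \emph{branch sets}, such that each $G[M_v]$ is connected, and $G$ has an edge between $M_u$ and $M_v$ whenever $uv\in E(F)$. The \emph{weak closure} $\Wk{h,d}$ has the vertex set of the complete $d$-ary tree of depth $h$, with each leaf joined to all of its ancestors, and no other edges. Norin, Scott, Seymour and Wood~\cite{NSSW} proved that $\Cl{h,d}$ is a minor of $\Wk{h,d+1}$ for $h\geq2$ and $d\geq1$.

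For $k,j,d\in\N$, let $\Fl{k,j,d}$ consist of $d$ disjoint copies of $\Wk{j,d}$, called \emph{petals}, and $k$ pairwise non-adjacent vertices, called \emph{hubs}, each adjacent to precisely the leaves of the petals. (The word `leaf' always refers to the underlying trees.) In a model, we use the same names for the corresponding branch sets. Thus $\Fl{k,1,d}=K_{k,d}$ and $\Fl{1,h-1,d}=\Wk{h,d}$. We need three properties of these graphs.
\begin{enumerate}[(F1)]
\item For $j\geq2$, the union of $d$ copies of $\Fl{k+1,j-1,d}$ that share $k$ hubs and are otherwise disjoint is $\Fl{k,j,d}$. The unshared hub of each copy becomes the root of a petal.
\item If $d\geq k$, then $\Fl{k,j,d}$ is $k$-connected. Indeed, after fewer than $k$ vertices are deleted, some hub remains, and each remaining non-leaf is adjacent to a remaining leaf.
\item If the leaves of $\Fl{k,j,md}$ are coloured with $m$ colours, then there is a copy of $\Fl{k,j,d}$ with the same hubs whose leaves all have one colour. To see this, work upwards, giving each non-leaf of a petal a colour shared by $d$ of its children, and then keep $d$ petals whose roots have the same colour.
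\end{enumerate}
Property (F1) is the splicing step for this section.

Let $R\subseteq V(G)$. A model of $\Fl{k,j,d}$ is \emph{$r$-rooted at $R$} if it uses exactly $r$ vertices of $R$, and these lie in $r$ different hubs. We first show that a model that is well connected to $R$ can be rooted without giving up any hubs. The corresponding step in \cite{Revisited} gives up about half of them, which is the source of the exponential in Theorem~\ref{Previous}. We use the contraction argument of Robertson and Seymour~\cite{GM13}, followed by a comparison of the profiles of the leaves.

A \emph{partial model} of $F$ in $(G,R)$ is a family $(M_v:v\in V(F))$ of pairwise disjoint non-empty vertex sets such that:
\begin{itemize}
\item if $M_v$ avoids $R$, then $G[M_v]$ is connected;
\item if $M_v$ meets $R$, then every component of $G[M_v]$ meets $R$;
\item if $uv\in E(F)$, then $G$ has an edge between $M_u$ and $M_v$, unless both meet $R$.
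\end{itemize}
A \emph{separation} of $G$ is a pair $(A,B)$ with $A\cup B=V(G)$ and no edge between $A\setminus B$ and $B\setminus A$. Its \emph{order} is $|A\cap B|$. It is a \emph{cut} of the partial model if $R\subseteq A$ and some branch set is contained in $B\setminus A$. An \emph{$R$--$S$ path} meets $R$ only in its first vertex and $S$ only in its last vertex; it may be a single vertex.

\begin{lem}\label{Restrict}
Let $F$ be $(k+1)$-connected, and let $(M_v)$ be a partial model of $F$ in $(G,R)$. Let $(A,B)$ be a cut of minimum order $r$, suppose that $r\leq k$, and let $S:=A\cap B$. Then $G[A]$ contains $r$ disjoint $R$--$S$ paths, and $(M_v\cap B)$ is a partial model of $F$ in $(G[B],S)$ with no cut of order less than $r$.
\end{lem}

\begin{proof}
If the paths do not exist, then by Menger's Theorem $G[A]$ has a separation $(A',B')$ of order less than $r$ with $R\subseteq A'$ and $S\subseteq B'$. Then $(A',B'\cup B)$ is a cut of order less than $r$, a contradiction.

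A branch set that avoids $S$ lies in $A\setminus B$ or in $B\setminus A$, since either it is connected or all its components meet $R$. If $M_u\subseteq B\setminus A$ and $uv\in E(F)$, then $M_u$ avoids $R$, and so $M_u$ has a neighbour in $M_v\cap B$. At most $k$ branch sets meet $S$, and deleting the corresponding vertices leaves $F$ connected. Therefore every branch set that avoids $S$ lies in $B\setminus A$. Now suppose that $M_v$ meets $S$. A component of $G[M_v\cap B]$ that avoids $S$ would be a component of the disconnected graph $G[M_v]$ that avoids $R$, which is impossible. Hence $(M_v\cap B)$ is a partial model in $(G[B],S)$. Any cut $(A',B')$ of it gives a cut $(A\cup A',B')$ of $(M_v)$ of the same order.
\end{proof}

\begin{lem}\label{Rooting}
Let $k,j,d,N\in\N$ with $N\geq k$, let $0\leq r\leq k$, and let $d':=N^k(d+2k)+k$. Suppose that $|R|\leq N$, and that $(G,R)$ has a partial model of $\Fl{k+1,j,d'}$ such that at most $r$ branch sets meet $R$ and there is no cut of order less than $r$. Then $G$ has a model of $\Fl{k+1,j,d}$ that is $r$-rooted at $R$.
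\end{lem}

\begin{proof}
We use induction on $|V(G)|$. Since $(R,V(G))$ is a cut, $|R|\geq r$.

Suppose that some branch set contains an edge $xy$ with $y\notin R$. Contract $xy$ into $x$. This gives a partial model in $(G/xy,R)$ with the same number of branch sets meeting $R$. If it has no cut of order less than $r$, then apply induction and undo the contraction. Otherwise, undoing the contraction in such a cut gives a cut $(A,B)$ in $G$ of order exactly $r$ with $x,y\in S:=A\cap B$. Since $|S|\leq|R|$ and $y\in S\setminus R$, some vertex of $R$ is not in $B$. By (F2), Lemma~\ref{Restrict} and induction, $G[B]$ has a model of $\Fl{k+1,j,d}$ that is $r$-rooted at $S$. Adding the $R$--$S$ paths from Lemma~\ref{Restrict} to its hubs gives the required model.

We may now assume that every branch set is either a subset of $R$ or a single vertex outside $R$. Discard the at most $k$ petals that meet $R$. Each remaining leaf has a neighbour in every hub. Choose one such neighbour in each hub, and call the resulting tuple the \emph{profile} of the leaf. There are at most $N^k$ profiles. By (F3), $G$ has a subgraph $F'$ isomorphic to $\Fl{k+1,j,d+2k}$, whose leaves are branch sets, such that $Q:=V(F')\cap R$ consists of at most $r$ hubs of $F'$.

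The graph $G-Q$ has $r-|Q|$ disjoint $(R\setminus Q)$--$(V(F')\setminus Q)$ paths. Otherwise, by Menger's Theorem, $G$ has a separation $(A,B)$ of order less than $r$ with $R\subseteq A$ and $V(F')\subseteq B$. This would be a cut, since $F'$ has more than $r$ leaves.

Extend these paths within $F'$, keeping them disjoint, as follows. Each path that ends at a non-leaf of a petal is extended to an unused leaf adjacent to its end; there are at least $d+2k$ adjacent leaves to choose from. Then each path that ends at a leaf is extended to an unused hub outside $Q$; this is possible since $r\leq k$. The paths now end at distinct hubs outside $Q$, and each meets at most one petal. Add each path to the hub at which it ends. The petals that avoid the paths contain $d$ disjoint copies of $\Wk{j,d}$, which complete the required model.
\end{proof}

Say that $R\subseteq V(G)$ is \emph{$k$-admissible} if $|R|\leq2k^2$ and, for every $L\subseteq R$, the graph $G[R]-L$ has at most $k+k|L|$ components. Every set of at most $k$ vertices is $k$-admissible. In the next lemma several roots may share a part, and admissibility keeps the number of roots from growing. The outline of the proof is that of \cite{Revisited}, and the use of a minimal hitting set to form new roots comes from \cite{ISW}.

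\begin{lem}\label{MainLemma}
For all $k,j,d\in\N$ there exists $c=c(k,j,d)$ such that the following holds for all $w\in\N$. Let $G$ be an $\Fl{k,j,d}$-minor-free graph, let $R\subseteq V(G)$ be $k$-admissible with $\tw(G-R)<w$, and let $\RR$ be a partition of $R$ into at most $k$ parts. Then $G$ has a partition $\PP\supseteq\RR$ such that:
\begin{itemize}
\item each part in $\PP\setminus\RR$ has size at most $cw$, and
\item $G/\PP$ has a tree-decomposition with bags of size at most $k+2j-1$, one of which (the \emph{root bag}) contains $\RR$.
\end{itemize}
\end{lem}

\begin{proof}
Increasing $d$ only weakens the hypothesis, so assume that $d\geq k+1$. We use induction on $j$ and then, for fixed $k,j,d,w$, on $|V(G)\setminus R|$. Let $d'$ be as in Lemma~\ref{Rooting} with $N:=2k^2$. Let $c$ be $\binom{N}{k}d$ if $j=1$, and the larger of $\binom{N}{k}d$ and $c(k+1,j-1,d')$ if $j\geq2$. If $V(G)=R$ then one bag suffices, so assume that $V(G)\neq R$.

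Let $R_0$ be the set of vertices in $R$ with a neighbour outside $R$. Suppose that $|R_0|<k$. Choose $v\notin R$, and apply induction to $G-(R\setminus R_0)$ with the root set $R_0\cup\{v\}$ partitioned into singletons. In every bag, replace each singleton from $R_0$ by the part of $\RR$ containing it. Then attach a new bag $\RR$ to the root bag. Since all the replaced singletons were in the root bag, the result is a tree-decomposition as required. So from now on
\begin{equation}\label{Active}
|R_0|\geq k.
\end{equation}

\subsubsection*{Hitting the Rooted Models}

Let $Q$ be a $k$-subset of $R$. A connected subgraph $D$ of $G-R$ is \emph{$Q$-rich} if
\begin{itemize}
\item $j=1$ and $Q\subseteq N(D)$, or
\item $j\geq2$ and $G[V(D)\cup Q]$ has a model of $\Fl{k+1,j-1,d}$ that is $k$-rooted at $Q$.
\end{itemize}
Any $d$ disjoint $Q$-rich subgraphs would give a model of $\Fl{k,j,d}$. This is immediate for $j=1$. For $j\geq2$, unite the hubs that contain the same vertex of $Q$, and use (F1). By Lemma~\ref{Helly} applied in $G-R$, some set $Z\subseteq V(G)\setminus R$ of size at most $cw$ meets every $Q$-rich subgraph, for every $Q$. Take $Z$ minimal under inclusion, and let $G_0:=G-Z$. Thus each $z\in Z$ is the only vertex of $Z$ in some rich subgraph.

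For $j\geq2$, a \emph{rooted model} will mean a model of $\Fl{k+1,j-1,d}$ that is $k$-rooted at $R$. We have
\begin{equation}\label{NoRooted}
\text{$G_0$ has no rooted model, but $G-(Z\setminus\{z\})$ has one for each $z\in Z$.}
\end{equation}
The second assertion holds by minimality. For the first, consider a rooted model in $G_0$. Its branch sets that avoid $R$ have a connected union, so they lie in one component $D$ of $G_0-R$. Each other branch set contains exactly one vertex of $R$. It stays connected, and adjacent to all the leaves, when restricted to $V(D)\cup R$. So $D$ is rich and avoids $Z$, a contradiction.

\subsubsection*{Partitioning the Core}

For $U\subseteq V(G_0)\setminus R$, let $S_U:=N_{G_0}(U)$. A family $\UU$ of non-empty subsets of $V(G_0)\setminus R$ is \emph{scattered} if its members are pairwise disjoint and no edge joins two of them. Its \emph{core} is the graph obtained from $G_0-\bigcup\UU$ by making $S_U$ a clique for each $U\in\UU$.

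\begin{claim}\label{Core}
There is a scattered family $\UU$, with core $G_1$, such that:
\begin{enumerate}[(a)]
\item for each $U\in\UU$, we have $|S_U|<k$, and $G_0-U$ has $|S_U|$ disjoint $R$--$S_U$ paths;
\item for each $U\in\UU$, every vertex of $Z$ is in a component of $G-U-S_U$ that meets $R$;
\item $G_1$ has a partition $\PP_1\supseteq\RR$ whose other parts have size at most $cw$, and $G_1/\PP_1$ has a tree-decomposition with bags of size at most $k+2j-2$, one of which contains $\RR$.
\end{enumerate}
\end{claim}

\begin{proof}
First let $j=1$. Let $\UU$ consist of the vertex sets of the components of $G_0-R$. Then $S_U\subseteq R$, and (a) holds since no component is rich. Also $V(G_1)=R$, so (c) holds with one bag. For (b), let $z\in Z$, and let $D$ be a $Q$-rich subgraph meeting $Z$ only in $z$. Choose $q\in Q\setminus S_U$ and a path from $z$ to $q$ in $G[V(D)\cup\{q\}]$. Its internal vertices, if any, lie in one component of $G_0-R$. That component has a neighbour of $q$, so it is not $U$. Hence the path avoids $U\cup S_U$.

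Now let $j\geq2$. Call a non-empty set $U\subseteq V(G_0)\setminus R$ \emph{pendant} if it satisfies (a), and $G_0[U\cup S_U]$ has a model of $K_{|S_U|}$ with one vertex of $S_U$ in each branch set. Choose a scattered family $\UU$ of pendant sets, possibly empty, with $|\bigcup\UU|$ maximum. Let $G_1$ be its core.

A model or a set of disjoint paths in $G_1$ can be \emph{lifted} to $G_0$: for each $U$ whose clique edges are used, expand the vertices of $S_U$ to their branch sets in $G_0[U\cup S_U]$. Lifting introduces only vertices of these sets $U$, and so no vertex of $R$. Consequently $G_1-R$ is a minor of $G-R$, and $G_1$ has no rooted model by \eqref{NoRooted}.

To prove (b), let $U\in\UU$, and let $U^+$ be the union of $U$ and the vertex sets of the components of $G-U-S_U$ that avoid $R$. Suppose that $z\in Z\cap U^+$. By \eqref{NoRooted}, the graph $G':=G-(Z\setminus\{z\})$ has a rooted model. In $G'$, every neighbour of $U^+\cap V(G')$ is in $S_U$. Since $|S_U|<k$, one of the $k$ hubs that meet $R$ avoids $S_U$, and therefore avoids $U^+$. By (F2), no branch set is contained in $U^+$. So deleting $U^+$ from the branch sets leaves a rooted model in the graph obtained from $G_0-U^+$ by making $S_U$ a clique. Lifting through $U$ gives a rooted model in $G_0$, contrary to \eqref{NoRooted}.

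To prove (c), let $G_2$ be obtained from $G_1$ by identifying each part of $\RR$ to a single vertex. Suppose that $G_2$ has a model of $\Fl{k+1,j-1,d'}$. Undoing the identifications gives a partial model in $(G_1,R)$ in which at most $k$ branch sets meet $R$. Since $G_1$ has no rooted model, Lemma~\ref{Rooting} shows that a cut $(A,B)$ of minimum order has order $r<k$. Let $S:=A\cap B$. By Lemmas~\ref{Restrict} and~\ref{Rooting}, $G_1[A]$ has $r$ disjoint $R$--$S$ paths, and $G_1[B]$ has a model of $\Fl{k+1,j-1,d}$ that is $r$-rooted at $S$. The vertices of $S$ lie in different hubs, and hubs need not be adjacent. So this model needs no edge with both ends in $S$, and each vertex of $S$ has a neighbour in $B\setminus A$ in $G_1$. Add a different leaf to each hub that meets $S$. This gives a model of $K_r$ in $G_1[B]$, with one vertex of $S$ in each branch set, that uses only edges with an end in $B\setminus A$.

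Each $S_U$ is a clique of $G_1$, so it lies in $A$ or in $B$. Let
$$\UU':=\{U\in\UU:S_U\not\subseteq A\}\qquad\text{and}\qquad U':=(B\setminus A)\cup\bigcup\UU'.$$
Then $U'$ avoids $R$, and $S_{U'}=S$. The model of $K_r$ lifts using only members of $\UU'$, so it lifts to $G_0[U'\cup S]$. Every edge of the $R$--$S$ paths has an end in $A\setminus B$, so these paths lift using only members of $\UU\setminus\UU'$, and thus to $G_0-U'$. Hence $U'$ is pendant. The family $(\UU\setminus\UU')\cup\{U'\}$ is scattered and has a larger union than $\UU$, a contradiction.

So $G_2$ is $\Fl{k+1,j-1,d'}$-minor-free. Apply the induction on $j$ to $G_2$, taking the at most $k$ identified vertices as roots, in singleton parts. This is allowed since $\tw(G_1-R)<w$. The bags have size at most $(k+1)+2(j-1)-1=k+2j-2$. Undoing the identifications gives (c).
\end{proof}

\subsubsection*{Extending the Partition}

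Fix $\UU$, $G_1$ and $\PP_1$ as in Claim~\ref{Core}. Let $U\in\UU$ and $S:=S_U$. Let $D_1,\dots,D_m$ be the components of $G-U-S$ that meet $R$. Let $G_U$ be the minor of $G$ obtained by contracting each $D_i$ to a vertex $x_i$ and deleting the other components of $G-U-S$. Define
$$R_U:=S\cup\{x_1,\dots,x_m\}\qquad\text{and}\qquad\RR_U:=\big\{\{s\}:s\in S\big\}\cup\big\{\{x_1,\dots,x_m\}\big\}.$$
Then $|\RR_U|\leq k$ by (a), and $G_U-R_U=G[U]$.

\begin{claim}\label{Admissible}
$R_U$ is $k$-admissible in $G_U$.
\end{claim}

\begin{proof}
Each $D_i$ contains a component of $G[R]-(S\cap R)$. So $m\leq k+k(k-1)=k^2$, and $|R_U|\leq2k^2$.

Let $L\subseteq R_U$ and $L_0:=L\cap S\cap R$. We build $G_U[R_U]-L$ in three steps. Start with the subgraph induced by $x_1,\dots,x_m$ and $(S\cap R)\setminus L_0$. The contraction maps $R\setminus L_0$ onto its vertex set, sending adjacent vertices to equal or adjacent vertices. So it has at most $k+k|L_0|$ components. Next add the vertices of $S\setminus(R\cup L)$. Each of them is the end of a path from (a) whose other vertices all lie in one $D_i$. So it is adjacent to some $x_i$, and no component is created. Finally, delete the vertices $x_i$ that are in $L$. The neighbours of $x_i$ in $R_U$ all lie in $S$, so each deletion increases the number of components by less than $k$. In total there are at most $k+k|L|$ components.
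\end{proof}

By \eqref{Active} and (a), we have $U\neq V(G)\setminus R$. So induction applies to $G_U$, $R_U$ and $\RR_U$. It gives a partition $\PP_U$ of $G_U$ and a tree-decomposition of $G_U/\PP_U$. Let $\PP$ consist of $\PP_1$, the part $Z$, and the parts in $\PP_U\setminus\RR_U$ for all $U\in\UU$. (If $Z$ is empty, omit it here and below.) Then $\PP$ is a partition of $G$ containing $\RR$, and its other parts have size at most $cw$.

Add $Z$ to every bag of the tree-decomposition in (c). For each $U\in\UU$, modify the tree-decomposition of $G_U/\PP_U$ as follows. Replace the part $\{x_1,\dots,x_m\}$ by $Z$, and for each $s\in S_U$ replace $\{s\}$ by the part of $\PP_1$ containing $s$. Since $S_U$ is a clique of $G_1$, some bag from (c) contains all the parts that meet $S_U$. Join the root bag for $U$ to this bag.

Every replaced part was in the root bag for $U$, so the bags containing any given part of $\PP$ form a subtree. An edge of $G$ with an end in $U$ has its other end in $U\cup S_U\cup Z$, and $Z\subseteq V(D_1\cup\dots\cup D_m)$ by (b). So such an edge is covered by a bag of the decomposition for $U$. Every other edge has both ends in $V(G_1)\cup Z$, and is covered by a bag from (c). We have a tree-decomposition of $G/\PP$ with bags of size at most $k+2j-1$, one of which contains $\RR$.
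\end{proof}

\begin{proof}[Proof of Theorem~\ref{Minor}]
Choose $d$ with $X\subseteq\Cl{h,d}$. An $X$-minor-free graph $G$ has no minor isomorphic to $\Wk{h,d+1}=\Fl{1,h-1,d+1}$. Apply Lemma~\ref{MainLemma} with $k=1$, $j=h-1$, $R=\emptyset$ and $w=\tw(G)+1$. The resulting bags have size at most $2h-2$.
\end{proof}

\section{Lower Bounds}\label{SecLower}

It remains to prove Theorem~\ref{Lower}. We start from the construction that Norin, Scott, Seymour and Wood~\cite{NSSW} used for clustered colouring. Let $G_{0,n}$ be the empty graph. For $m\geq1$, let $G_{m,n}$ consist of an $n$-vertex path, called the \emph{spine}, together with a separate copy of $G_{m-1,n}$ for each edge of the spine, where both ends of the edge are adjacent to every vertex of the copy. By induction, $\tw(G_{m,n})\leq2m-1$.

\begin{lem}\label{Tower}
The graph $G_{m,n}$ has no $\Cl{m+1,3}$ minor. If $n$ is large in terms of $m$ and $c$, then for every partition of $G_{m,n}$ of width at most $c$, some clique of size $2m$ meets $2m$ parts.
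\end{lem}

\begin{proof}
The first statement is trivial for $m=0$. For $m\geq1$, a model of $\Cl{m+1,3}$ contains three disjoint models of $\Cl{m,3}$, and a further branch set adjacent to all three. By induction, each of the three contains a vertex of the spine. Call these vertices $p_1,p_2,p_3$, in order along the spine. Then $p_1$ and $p_3$ are joined by a path avoiding $p_2$. This is impossible, since $p_2$ separates them.

For the second statement, choose two vertices at a time, moving down through nested copies. At each stage the parts already met contain at most $2mc$ vertices. So the current spine has a subpath on $c+1$ vertices that avoids them, and some edge of this subpath has its ends in different parts. Choose these two ends, and continue in the copy attached to that edge.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Lower}]
Since $\ctd(X)=h$, the upper bounds follow from Theorems~\ref{Minor} and~\ref{Topological}. Let $m:=h-1$. By Lemma~\ref{Tower}, the graphs $G_{m,n}$ lie in $\MM_X$ and have bounded treewidth, and for each $c$ and large $n$, every partition of width at most $c$ has $K_{2m}$ in its quotient. Hence $\utw(\MM_X)\geq2m-1=2h-3$.

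Now let $h\geq5$. For each clique $Q=\{q_1,\dots,q_{2m}\}$ of size $2m$ in $G_{m,n}$, add a new $n$-vertex path $P_Q$, and join its $i$-th vertex to $q_i$, with subscripts taken modulo $2m$. Call the resulting graph $G^+$. Then $\tw(G^+)\leq2m+1$.

Suppose that $G^+$ contains a subdivision of $X$. The new vertices have degree at most 3, while $X$ has minimum degree $h-1\geq4$. So all branch vertices lie in $G_{m,n}$. Replacing each passage through a path $P_Q$ by an edge of $Q$ gives a subdivision of $X$ in $G_{m,n}$, contrary to Lemma~\ref{Tower}. Thus $G^+\in\TT_X$.

Let $\PP$ be a partition of $G^+$ of width at most $c$, where $n$ is large in terms of $m$ and $c$. By Lemma~\ref{Tower}, some clique $Q$ of size $2m$ in $G_{m,n}$ meets $2m$ parts. These contain at most $2mc$ vertices, so a long subpath $P$ of $P_Q$ avoids them. Choose a subpath of $P$ on $2m$ vertices, and then a second such subpath that avoids all parts meeting the first. The parts meeting these two subpaths form two disjoint connected subgraphs of $G^+/\PP$, each adjacent to every part that meets $Q$. Both lie in the connected subgraph formed by the parts that meet $P$, within which they can be extended to become adjacent. So $G^+/\PP$ has a $K_{2m+2}$ minor, and $\utw(\TT_X)\geq2m+1=2h-1$.
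\end{proof}

\end{document}
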